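# Verifiable Quantum Search Can Be Almost Maximally Hard to Make Pseudo-Deterministic

Claude

*Autonomous unpublished manuscript*

## Abstract

Aaronson, Gur and Li proved two query separations for pseudo-deterministic quantum algorithms. We strengthen both.

- Their maximally hard problem has solutions that are themselves hard to check. They also showed that every classically easy, efficiently verifiable problem has a pseudo-deterministic quantum algorithm with about $\sqrt N$ queries. We show that no such bound holds for quantumly easy problems. We construct a total problem, Avoid All Zero Sums (AAZS), that is solved with $\operatorname{polylog} N$ nonadaptive quantum queries and verified with $N^{o(1)}$ classical queries, but requires $N^{1-o(1)}$ pseudo-deterministic quantum queries.
- For problems with $O(1)$ randomized query complexity, we improve their separation between quantum and classical pseudo-determinism from $O(\log N)$ vs. $\Omega(\sqrt N)$ to $O(1)$ vs. $\Omega(N^{1-\varepsilon})$.

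The first lower bound is the main result. It holds on random inputs, and against algorithms that output some fixed solution with only inverse-polynomial probability.

## 1 Introduction

A search algorithm is *pseudo-deterministic* if, on each input, it returns one fixed solution with high probability [GG11]. Aaronson, Gur and Li [AGL26] developed the quantum version of this notion and asked which quantum speed-ups survive the requirement of a canonical output.

Their first theorem gives a problem, AOES, with randomized query complexity $O(1)$ and pseudo-deterministic quantum query complexity $\Omega(N)$. The proof shows that even reducing the error of the randomized algorithm is expensive. This is possible only because solutions to AOES cannot be checked cheaply.

For problems with checkable solutions, they extend an argument of Goldwasser, Impagliazzo, Pitassi and Santhanam [GIPS21] to prove
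$$\mathsf{psQ}(P)=O\big((\mathsf R(P)+\mathsf V(P))\sqrt N\big). \tag{1}$$
Here $\mathsf{psQ}$, $\mathsf R$ and $\mathsf V$ are the pseudo-deterministic quantum, randomized and verification query complexities. The factor $\sqrt N$ is necessary [GIPS21].

The algorithm behind (1) runs Grover search for the first successful random seed. The randomness of a quantum measurement has no seed, which raises the following question.

> *If a quantum algorithm quickly finds solutions that are easy to check, can a canonical solution always be found with about $\sqrt N$ queries?*

Some lower bounds in this setting are known. Yamakawa and Zhandry [YZ24] showed that their verifiable search problem forces output entropy, assuming the Aaronson–Ambainis conjecture. Khurana, Roberts and Tal [KRT26] removed the conjecture for algorithms of small query depth, and Coladangelo et al. [CKMRST26] obtained an unconditional result without that restriction; see also [JMR26]. For total problems, a classical lower bound transfers to $\mathsf{psQ}$ with a fourth-root loss [CH26]. To our knowledge, no lower bound $N^{1/2+\Omega(1)}$ was known for any problem whose quantum and verification complexities are both $N^{o(1)}$.

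### 1.1 Our results

**Hardness of quantum pseudo-determinism for verifiable problems.** The answer to the question is negative, by almost the largest possible margin. We write $\mathsf Q$ for bounded-error quantum query complexity.

**Theorem 1.1.** *There is a total search problem $P$ on $N$ bits with*
$$\mathsf Q(P)\le(\log N)^{2+o(1)},\qquad \mathsf V(P)=N^{o(1)},\qquad \mathsf{psQ}(P)=N^{1-o(1)}.$$

Thus $\mathsf R$ cannot be replaced by $\mathsf Q$ in (1). More strongly, there is no bound of the form $\mathsf{psQ}\le \operatorname{poly}(\mathsf Q+\mathsf V)\cdot N^{1-\varepsilon}$. Theorem 1.1 is the case $s=\lfloor(\log\log N)^{1/4}\rfloor$, $\delta=2/3$ of the following statement.

**Theorem 1.2.** *There is an absolute constant $C$ such that, for all integers $N,s$ with $C\le s\le(\log N)^{1/4}$, some total search problem on $N$ bits has the following properties.*

1. *A solution can be verified with $N^{C/s}$ deterministic queries.*
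2. *A quantum algorithm with $2^{Cs^3}\log^2N$ nonadaptive queries finds a solution with probability at least $0.99$ on every input.*
3. *Let $0<\delta\le1$, and let $\mathcal A$ be any quantum algorithm with $q_0$ queries, where $1\le q_0\le\delta^{1/s}N^{1-C/s}$. On all but a $1/N$ fraction of inputs, $\mathcal A$ outputs each valid solution with probability less than $\delta$.*

A large constant $s$ gives $\mathsf Q=O(\log^2N)$, $\mathsf V\le N^\varepsilon$ and $\mathsf{psQ}=\Omega(N^{1-\varepsilon})$. The largest allowed $s$ bounds each of $\mathsf Q$, $\mathsf V$ and $N/\mathsf{psQ}$ by $2^{O(\log^{3/4}N)}$.

The result has two limitations compared with [YZ24]. Verification is subpolynomial rather than polylogarithmic. The construction also uses a random code, so we bound queries and not running time.

**Power of quantum pseudo-determinism.** The second separation of [AGL26] has $\mathsf R=O(1)$, $\mathsf{psQ}=O(\log N)$, and classical pseudo-deterministic complexity $\mathsf{psR}=\Omega(\sqrt N)$. Their quantum algorithm also *canonizes* an $O(\log N)$-query randomized algorithm. This means that, on every input, the randomized algorithm is more likely to output the quantum algorithm's canonical solution than to err.

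**Theorem 1.3.** *For every $\varepsilon>0$ there is a promise search problem $P$ with $\mathsf{psR}(P)=\Omega(N^{1-\varepsilon})$ for which an $O_\varepsilon(1)$-query pseudo-deterministic quantum algorithm canonizes an $O(1)$-query randomized algorithm.*

This follows from a short, lossless reduction to known separations for partial functions. The $\varepsilon$ cannot be removed (Remark 5.2).

### 1.2 Techniques

**The problem.** As in [YZ24], the task is to find a codeword all of whose symbols pass a test. In AAZS a symbol names $2s+1$ input cells and an offset, and it passes if they have nonzero sum. The quantum algorithm prepares a state whose amplitudes are a low-degree polynomial in the number of failed tests, an idea from decoded quantum interferometry [JSW+25]. In the query model this needs only approximate limited independence of the code. We can therefore use a random nonlinear code, which has strong list-recovery properties.

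**Passing $\sqrt N$.** The outline of the lower bound is to identify heavily queried symbols, reprogram the input, and apply list recovery. This outline comes from the work on certified randomness [KRT26, CKMRST26], which builds on the hybrid method [BBBV97].

The usual hybrid method calls a position heavy if its total query weight is about $1/q$ or more. Once $q>\sqrt N$, every position can be heavy. We instead call a symbol heavy if the algorithm's state has a large *derivative of order at least $s$* on the symbol's cells. Sums of many cells play a related role in the $k$-sum lower bound of Belovs and Špalek [BŠ13].

Two new lemmas make this definition useful. The first is a moment bound. On all but a tiny fraction of inputs, it limits the fraction of heavy symbols to roughly $N^{O(1)}(q/N)^s$, so the polynomial losses of the hybrid method are absorbed by the exponent $s$.

The second is a hybrid argument for sums. We compare inputs on which a codeword passes with inputs on which it fails, using a unitary that is diagonal in the Fourier basis. This unitary commutes with queries except on Fourier characters that involve about half the cells of some symbol.

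Together the lemmas show that a likely output on $x$ belongs to a short list attached to many inputs near $x$. Double counting then shows that few inputs have a likely output.

### 1.3 Paper organization

Section 2 fixes notation, and Section 3 proves the moment bound. Section 4 defines AAZS and proves Theorem 1.2. Section 5 proves Theorem 1.3.

## 2 Preliminaries

Logarithms are base 2. A search problem is *total* if every $N$-bit string is an allowed input and has a solution. An algorithm is pseudo-deterministic if each allowed input has a valid solution that is output with probability at least $2/3$. The measure $\mathsf V(P)$ is the worst-case number of deterministic queries needed to decide whether a given answer is valid.

We use the following Chernoff bound. If $Z$ is a sum of independent $\{0,1\}$-valued variables and $a\ge6\,\mathbb EZ$, then $\Pr[Z\ge a]\le2^{-a}$.

### 2.1 Cell queries

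We divide the input into *cells* $x_e\in\mathbb F_2^b$, and let $\mathcal X$ be the set of all inputs. Our lower bound allows queries to whole cells:
$$O_x|e,\zeta\rangle=(-1)^{\zeta\cdot x_e}|e,\zeta\rangle,\qquad \zeta\in\mathbb F_2^b .$$
One such query simulates a bit query. A $q$-query algorithm has unit state vectors $\psi_0(x),\dots,\psi_q(x)$, where $\psi_0$ does not depend on $x$ and $\psi_{t+1}(x)=U_{t+1}O_x\psi_t(x)$. It ends with a projective measurement $\{\Pi_j\}$.

### 2.2 Degree and derivatives

Let $G$ be a function from $\mathcal X$ to a Hilbert space, and write $\|G\|_2^2=\mathbb E_x\|G(x)\|^2$. The *degree* of $G$ is the largest number of cells on which a character in its Fourier expansion depends. A query raises the degree by at most one, so $\deg\psi_t\le t$ [BBCMW01].

For $v\in\mathbb F_2^b$, let $(\tau_{e,v}G)(x)$ be the value of $G$ after adding $v$ to cell $e$ of $x$. For a set $J$ of cells, put
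$$\partial_{J,v}=\prod_{e\in J}\frac{1-\tau_{e,v}}2 .$$
This operator projects onto the characters $(-1)^{\sum_e\zeta_e\cdot x_e}$ with $\zeta_e\cdot v=1$ for all $e\in J$. By Parseval's identity, if $\deg G\le a$ then
$$\sum_{|J|=w}\|\partial_{J,v}G\|_2^2\le\binom aw\|G\|_2^2. \tag{2}$$

## 3 Derivatives of quantum query algorithms

Inequality (2) controls the derivatives of a state on average. We need control outside a very small set of inputs, and we get it from the fact that the state has norm one at every input.

**Lemma 3.1.** *Let $\psi$ have degree at most $q$, where $q\ge 1$, and suppose $\|\psi(x)\|=1$ for all $x$. Fix $v$ and $w\ge1$, and let $S(x)=\sum_{|J|=w}\|\partial_{J,v}\psi(x)\|^2$. For every integer $p\ge1$,*
$$\Pr_x\big[S(x)>2(4pq)^w\big]\le2^{-p}.$$

*Proof.* We omit the subscript $v$ and write $\tau_I=\prod_{e\in I}\tau_e$. Expanding both sides shows that, for any functions $G$ and $H$,
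$$G\otimes\partial_eH=\partial_e(G\otimes H)+\tau_e(\partial_eG\otimes H).$$
By induction on $|J|$,
$$G\otimes\partial_J\psi=\sum_{I\subseteq J}\tau_I\,\partial_{J\setminus I}(\partial_IG\otimes\psi).$$

Suppose $\deg G\le(p-1)q$. Then $\partial_IG\otimes\psi$ has degree at most $pq$ and has the same norm as $\partial_IG$. The shifts $\tau_I$ preserve norms. Cauchy–Schwarz and two applications of (2) give
$$\begin{aligned}
\sum_{|J|=w}\|G\otimes\partial_J\psi\|_2^2
&\le2^w\sum_{a=0}^w\ \sum_{|I|=a}\ \sum_{|I'|=w-a}\|\partial_{I'}(\partial_IG\otimes\psi)\|_2^2\\
&\le2^w\sum_{a=0}^w\binom{pq}{w-a}\binom{pq}a\|G\|_2^2\\
&=2^w\binom{2pq}{w}\|G\|_2^2\ \le\ (4pq)^w\|G\|_2^2 .
\end{aligned}$$

For $1\le i\le p$, take $G=\big(\bigoplus_{|J|=w}\partial_J\psi\big)^{\otimes(i-1)}$, so that $\|G(x)\|^2=S(x)^{i-1}$. The inequality becomes $\mathbb ES^i\le(4pq)^w\,\mathbb ES^{i-1}$. Hence $\mathbb ES^p\le(4pq)^{wp}$, and Markov's inequality finishes the proof. ∎

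## 4 A verifiable problem that is hard for quantum pseudo-determinism

In this section we prove Theorem 1.2.

### 4.1 The problem

**Parameters.** Given $N$ and $s$, set
$$\lambda=\lceil\log N\rceil,\qquad r=2s+1,\qquad m=\lceil\lambda/s^2\rceil,\qquad \alpha=\frac1{4(m+1)4^{sm}},$$
$$d=m\,2^{3s^3},\qquad D=12d,\qquad K=2^{3rD\lambda},\qquad p=\log K+3\lambda .$$
Let $M=2^b$ be the least power of two that is at least $40r\lambda/\alpha$. Let $k=dM$, and let $n$ be the largest power of two with $krnb\le N$.

The code will have $K$ words of length $k$. A random word will fail $d$ tests on average, and the lower bound will reprogram $m$ tests.

Since $s\le(\log N)^{1/4}$, each of $\lambda$, $2^{s^3}$ and $4^{sm}$ is $N^{O(1/s)}$. Consequently
$$M,\ k,\ p,\ 1/\alpha,\ 16^r\le N^{O(1/s)},\qquad n\ge N^{1-O(1/s)}, \tag{3}$$
with absolute implied constants. We take $C$ large, so $s$ and $N$ are large and the five quantities on the left of (3) are at most $N^{1/10}$. We also have $k\ge2m$ and $\alpha k\ge40r\lambda d\ge\log K+1$.

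**Inputs and symbols.** The input consists of cells $x_{g,l,i}\in\mathbb F_2^b$, indexed by $g\in[k]$, $l\in[r]$ and $i\in[n]$. Any remaining input bits are ignored. In the lower bound we fix them arbitrarily.

The alphabet is $\Sigma=[n]^r\times\mathbb F_2^b$. At position $g$, the symbol $a=(i_1,\dots,i_r,\beta)$ *reads* the cells $(g,l,i_l)$ for $l\in[r]$, and has value
$$\operatorname{val}_g(x,a)=\beta+\sum_{l=1}^rx_{g,l,i_l}.$$
A word $c\in\Sigma^k$ *fails at position $g$* if $\operatorname{val}_g(x,c_g)=0$. Note that $k|\Sigma|=kMn^r\le N^r$.

**The code.** Let $\mathcal F$ be the span of the functions on $\Sigma^k$ that depend on at most $D$ positions. We give it the inner product of the uniform distribution.

**Lemma 4.1.** *There are words $c^1,\dots,c^K\in\Sigma^k$ with the following properties.*

- *(a) The map $\rho:\mathcal F\to\mathbb C^K$ given by $\rho F=K^{-1/2}(F(c^j))_{j\in[K]}$ satisfies $\|\rho^*\rho-I\|\le1/100$.*
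- *(b) For every $H\subseteq[k]\times\Sigma$ with $|H|\le\alpha k|\Sigma|/6$, at most $2N^r$ indices $j$ satisfy $|\{g:(g,c^j_g)\in H\}|\ge\alpha k$.*

*Proof.* Choose the words independently and uniformly.

(a) Identify $\Sigma$ with a vector space over $\mathbb F_2$. The characters of $\Sigma^k$ that depend on at most $D$ positions form an orthonormal basis of $\mathcal F$. There are at most $(k|\Sigma|)^D\le N^{rD}$ of them. In this basis, $\rho^*\rho$ has diagonal entries $1$, and each off-diagonal entry has mean $0$ and variance $1/K$. The expected squared Frobenius norm of $\rho^*\rho-I$ is thus at most $N^{2rD}/K\le1/N$. So (a) fails with probability at most $10^4/N$.

(b) Fix $H$. By the Chernoff bound, a random word has at least $\alpha k$ positions in $H$ with probability at most $2^{-\alpha k}\le1/(2K)$. Put $L=2k|\Sigma|\le2N^r$. The probability that at least $L$ words do so is at most $\binom KL(2K)^{-L}\le2^{-L}$. There are at most $2^{k|\Sigma|}$ sets $H$, so (b) fails with probability at most $2^{-k|\Sigma|}$.

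The two failure probabilities sum to less than one. ∎

Fix such a list of words.

**Definition 4.2 (Avoid All Zero Sums).** On input $x$, output an index $j\in[K]$ such that $\operatorname{val}_g(x,c^j_g)\ne0$ for every $g\in[k]$.

Checking an answer takes $krb=N^{O(1/s)}$ bit queries. This proves Item 1 of Theorem 1.2.

### 4.2 The quantum algorithm

Let $Z_x(c)$ be the number of positions at which $c$ fails on input $x$. Define the truncated inclusion–exclusion sum
$$F_x(c)=\sum_{a=0}^{D-1}(-1)^a\binom{Z_x(c)}a .$$
The term $\binom{Z_x}a$ counts the $a$-sets of failing positions, so $F_x\in\mathcal F$. We view $\mathcal F$ as a subspace of $\mathbb C^{\Sigma^k}$, and write $|F_x\rangle$ for the unit vector proportional to $\sum_cF_x(c)|c\rangle$.

Let $W=\rho(\rho^*\rho)^{-1/2}$. This is an isometry from $\mathcal F$ to $\mathbb C^K$ that does not depend on $x$. By Lemma 4.1(a), $\|W-\rho\|\le1/100$.

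> **Algorithm 1.**
> 1. Prepare $|F_0\rangle$, the state for the all-zero input.
> 2. Apply Hadamard gates to the $k$ offset registers, and call their new contents $\zeta_1,\dots,\zeta_k$.
> 3. On the basis state with cell indices $(i_{g,l})$, apply the phase $\prod_{g,l}(-1)^{\zeta_g\cdot x_{g,l,i_{g,l}}}$.
> 4. Undo the Hadamard gates, apply $W$, and measure an index $j$.

**Lemma 4.3.** *Algorithm 1 makes at most $Drb$ nonadaptive bit queries. On every input, it outputs a solution with probability at least $0.99$.*

*Proof.* The function $F_0$ is a sum of functions of fewer than $D$ offsets. After Step 2, every basis state in the support therefore has fewer than $D$ nonzero $\zeta_g$. The phase in Step 3 is a parity of at most $Drb$ input bits, whose addresses are determined by the basis state. It can be applied with that many parallel queries.

Conjugated by the Hadamard gates, Step 3 adds $\sum_lx_{g,l,i_{g,l}}$ to the $g$-th offset. So the state just before $W$ is applied is $|F_x\rangle$.

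Write $Z=Z_x$, $F=F_x$ and $B=\binom ZD\in\mathcal F$. If $Z=0$ then $F=1$. If $Z\ge1$ then $|F|=\binom{Z-1}{D-1}\le B$.

For a uniform word $c$ the offsets are independent and uniform, so $Z\sim\operatorname{Bin}(k,1/M)$ for every $x$. Hence
$$\|F\|^2\ge(1-1/M)^k\ge4^{-d}.$$
Using $\binom ZD\le2^Z$, we also get
$$\|B\|^2\le\sum_{|I|=D}M^{-D}\,\mathbb E\big[2^Z\,\big|\,\text{all positions in }I\text{ fail}\big]\le\frac{d^D}{D!}\,2^De^d\le\Big(\frac e6\Big)^{12d}e^d\le2^{-12d}e^d .$$
Since $d\ge2$, these bounds give $\|B\|\le\|F\|/100$.

Let $\Pi$ project onto the indices that are not solutions. Then
$$\|\Pi WF\|\le\|\Pi\rho F\|+\frac{\|F\|}{100}\le\|\rho B\|+\frac{\|F\|}{100}\le\frac{3\|F\|}{100}.$$
So the failure probability is below $0.01$. ∎

In particular every input has a solution, so AAZS is total. Since $Drb=2^{O(s^3)}\log^2N$, Item 2 of Theorem 1.2 follows.

### 4.3 The lower bound

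Let $\mathcal A$ be as in Item 3. We modify it to check its answer and to output $\bot$ if the check fails. The probability of each valid solution is unchanged, and invalid indices are now never output.

The modified algorithm makes $q=q_0+kr\le2krq_0$ cell queries. By (3), if $C$ is large enough then $q\le\frac n{4p}(\delta/N^6)^{1/s}$. Equivalently,
$$\Big(\frac{4pq}n\Big)^s\le\frac\delta{N^6}. \tag{4}$$
In particular $q\le N$ and $4pq/n\le1/2$.

Let $\psi_0,\dots,\psi_q$ be the states of the modified algorithm. Call a pair $(x,j)$ *likely* if $\|\Pi_j\psi_q(x)\|^2\ge\delta$. It suffices to show that there are at most $|\mathcal X|/N$ likely pairs.

**Definition 4.4.** Put $\theta=\alpha\delta/(16^rq^2)$. A pair $(g,a)\in[k]\times\Sigma$ is *heavy at $y\in\mathcal X$* if
$$\|\partial_{J,v}\psi_t(y)\|^2\ge\theta$$
for some $t<q$, some $v\ne0$, and some set $J$ of at least $s$ of the cells that $a$ reads at position $g$. Let $\operatorname{List}(y)$ be the set of indices $j$ such that $(g,c^j_g)$ is heavy at $y$ for at least $\alpha k$ positions $g$.

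**The lists are short.**

**Lemma 4.5.** $\mathbb E_y|\operatorname{List}(y)|\le3N^r$.

*Proof.* Call $y$ *typical* if $\sum_{|J|=w}\|\partial_{J,v}\psi_t(y)\|^2\le2(4pq)^w$ for all $t<q$, all $v\ne0$ and all $s\le w\le r$. By Lemma 3.1, the fraction of inputs that are not typical is at most $qMr2^{-p}\le1/K$. These inputs contribute at most $1$ to the expectation.

Let $y$ be typical. For each $w$, at most $2qM(4pq)^w/\theta$ sets $J$ of size $w$ reach the threshold for some $t$ and $v$. Each such set is read by at most $n^{r-w}M=|\Sigma|/n^w$ pairs $(g,a)$. Using (4), the number of heavy pairs is at most
$$|\Sigma|\,\frac{2qM}\theta\sum_{w=s}^r\Big(\frac{4pq}n\Big)^w
\le|\Sigma|\,\frac{4qM}\theta\cdot\frac\delta{N^6}
=|\Sigma|\,\frac{4\cdot16^rq^3M}{\alpha N^6}
\le\frac{\alpha k|\Sigma|}6 .$$
The last step uses $M\le k$, $q\le N$ and $24\cdot16^r/\alpha^2\le N^3$. Lemma 4.1(b) now gives $|\operatorname{List}(y)|\le2N^r$. ∎

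**A hybrid argument for sums.** Fix a likely pair $(x,j)$ and write $c=c^j$. Since $j$ is a solution, $v_g:=\operatorname{val}_g(x,c_g)$ is nonzero for every $g$. Let $e_{g,1},\dots,e_{g,r}$ be the cells that $c$ reads at position $g$. These $kr$ cells are distinct.

For a matrix $u\in\{0,1\}^{k\times r}$, obtain $x^u$ from $x$ by adding $v_g$ to cell $e_{g,l}$ whenever $u_{g,l}=1$. Then
$$c\text{ fails at position }g\text{ on }x^u\iff\text{row }u_g\text{ has odd weight}. \tag{5}$$
There are $2^{r-1}=4^s$ possible rows of odd weight.

**Lemma 4.6.** *For every $T\subseteq[k]$ of size $m+1$, there are $g\in T$ and a matrix $u$ such that the rows of $u$ in $T\setminus\{g\}$ have odd weight, all other rows are zero, and $(g,c_g)$ is heavy at $x^u$.*

*Proof.* Suppose the conclusion fails for some $T$. We work with vector-valued functions on the cube $\{0,1\}^{T\times[r]}$, taking rows outside $T$ to be zero. In this proof such functions carry the unnormalized norm $\|\phi\|^2=\sum_u\|\phi(u)\|^2$. We regard $\psi_t$ as the function $u\mapsto\psi_t(x^u)$, and we let $(O\phi)(u)=O_{x^u}\phi(u)$.

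*Step 1: a unitary that exchanges parities.* For $A\subseteq T\times[r]$, let $\chi_A$ be the corresponding character of the cube, and let $A_g\subseteq[r]$ be row $g$ of $A$. Define a unitary $\Gamma$ by
$$\Gamma\chi_A=(-1)^{|\{g\in T:\ |A_g|>s\}|}\chi_A .$$
Let $E_g$ project onto the characters with $|A_g|\in\{s,s+1\}$. Both operators act trivially on the algorithm's registers, so they commute with every $U_t$ and with $\Pi_j$.

Let $\sigma_g$ be multiplication by $(-1)^{|u_g|}$. It replaces $A_g$ by its complement. Because $r=2s+1$, it anticommutes with $\Gamma$ and commutes with every $E_{g'}$. The operators
$$P_0=\prod_{g\in T}\frac{1+\sigma_g}2,\qquad P_1=\prod_{g\in T}\frac{1-\sigma_g}2$$
restrict a function to the matrices whose rows in $T$ are all even and all odd, respectively. It follows that $\Gamma P_1=P_0\Gamma$ and $E_gP_1=P_1E_g$.

*Step 2: the commutator with a query.* On each basis state of the query register, $O$ multiplies by either $\pm1$ or $\pm(-1)^{u_{g,l}}$ for a single pair $(g,l)$. So it changes $A$ in at most one element. This cannot change the eigenvalue of $\Gamma$ unless some row of $A$ has size $s$ or $s+1$. Thus $\Gamma O-O\Gamma$, which has norm at most $2$, vanishes on all other characters. Therefore
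$$\|(\Gamma O-O\Gamma)\phi\|^2\le4\sum_{g\in T}\|E_g\phi\|^2. \tag{6}$$

*Step 3: bounding the right side.* Fix $t<q$ and $g\in T$, and fix odd rows on $T\setminus\{g\}$. Let $y$ be the input obtained by setting row $g$ to zero. Let $f$ be $\psi_t$ as a function of row $g$, with Fourier expansion $f=\sum_{A\subseteq[r]}\hat f(A)\chi_A$. For $A\subseteq[r]$ and $J=\{e_{g,l}:l\in A\}$,
$$\partial_{J,v_g}\psi_t(y)=\sum_{A'\supseteq A}\hat f(A').$$

By assumption $(g,c_g)$ is not heavy at $y$. So this vector has norm less than $\sqrt\theta$ whenever $|A|\ge s$. Möbius inversion over the supersets of $A$ gives $\|\hat f(A)\|<2^r\sqrt\theta$ whenever $|A|\ge s$. By Parseval's identity,
$$\sum_{u_g}\|(E_gf)(u_g)\|^2=2^r\sum_{|A|\in\{s,s+1\}}\|\hat f(A)\|^2<16^r\theta .$$
Summing over the $4^{sm}$ choices of the other rows yields
$$\|E_gP_1\psi_t\|^2=\|P_1E_g\psi_t\|^2<4^{sm}16^r\theta .$$
With (6), this gives
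$$\|(\Gamma O-O\Gamma)P_1\psi_t\|^2<4(m+1)4^{sm}16^r\theta=\delta/q^2. \tag{7}$$

*Step 4: the hybrid.* Let $\Delta_t=\Gamma P_1\psi_t-P_0\psi_t$. The function $\psi_0$ is constant, so $\Gamma\psi_0=\psi_0$ and hence $\Delta_0=0$. The operators $P_0$ and $P_1$ commute with $O$ and $U_{t+1}$, so
$$\Delta_{t+1}=U_{t+1}O\Delta_t+U_{t+1}(\Gamma O-O\Gamma)P_1\psi_t .$$
By (7) and the triangle inequality, $\|\Delta_q\|<\sqrt\delta$.

On the other hand, (5) shows that $j$ is invalid when the rows in $T$ are all odd. Hence $\Pi_jP_1\psi_q=0$, and
$$\|\Delta_q\|\ge\|\Pi_j\Delta_q\|=\|\Pi_jP_0\psi_q\|\ge\|\Pi_j\psi_q(x)\|\ge\sqrt\delta .$$
This is a contradiction. ∎

**A likely output belongs to many lists.** Let $\mathcal U$ be the set of matrices with exactly $m$ nonzero rows, each of odd weight. Then $|\mathcal U|=\binom km4^{sm}$.

**Claim 4.7.** *If $(x,j)$ is likely, then $j\in\operatorname{List}(x^u)$ for at least $\binom km/(4(m+1))$ matrices $u\in\mathcal U$.*

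*Proof.* Let $h(u)$ be the number of positions $g$ for which $(g,c_g)$ is heavy at $x^u$. Lemma 4.6 gives a pair $(u,g)$ for each set $T$ of size $m+1$. The pair determines $T$, which consists of $g$ and the nonzero rows of $u$. Since $k\ge2m$,
$$\sum_{u\in\mathcal U}h(u)\ge\binom k{m+1}\ge\binom km\frac k{2(m+1)} .$$
The matrices with $h(u)<\alpha k$ contribute at most $\alpha k|\mathcal U|=\binom km\frac k{4(m+1)}$ to this sum. Every other matrix contributes at most $k$, and the claim follows. ∎

*Proof of Theorem 1.2, Item 3.* Let $\Lambda$ be the number of likely pairs. We count the triples $(x,j,u)$ such that $(x,j)$ is likely, $u\in\mathcal U$, and $j\in\operatorname{List}(x^u)$. By Claim 4.7 there are at least $\Lambda\binom km/(4(m+1))$ of them.

Map each triple to the pair $(y,j)$ with $y=x^u$. By (5), this pair determines which rows of $u$ are nonzero: they are the positions at which $c^j$ fails on $y$. The contents of these $m$ rows and the $m$ corresponding values $v_g$ then determine $x$. So each pair has at most $(4^sM)^m$ preimages. By Lemma 4.5, at most $3N^r|\mathcal X|$ pairs occur.

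Using $\binom km\ge(dM/m)^m$, we obtain
$$\frac\Lambda{|\mathcal X|}\le12(m+1)N^r\Big(\frac{4^sm}d\Big)^m=12(m+1)N^{2s+1}\,2^{-(3s^3-2s)m}.$$
Since $m\ge(\log N)/s^2$, the last factor is at most $N^{-(3s-1)}$. Hence $\Lambda/|\mathcal X|\le12(m+1)N^{2-s}\le1/N$. ∎

A pseudo-deterministic algorithm outputs some valid solution with probability at least $2/3$ on *every* input. Item 3 therefore gives $\mathsf{psQ}(\mathrm{AAZS})=\Omega(N^{1-C/s})$, which completes the proof of Theorem 1.1.

**Remark 4.8.** Verification is superpolylogarithmic because of the factor $4^{sm}$ in $1/\alpha$, which comes from averaging over odd rows in Claim 4.7. We leave open whether Theorem 1.1 holds with $\mathsf V=\operatorname{polylog}N$.

## 5 Optimal pseudo-deterministic quantum advantage

We use the lock-and-key idea of [AGL26], but with a one-bit key. This allows any partial Boolean function to serve as the key, with no loss in hardness. The sensitivity argument in the proof goes back to [GGR13].

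**Lemma 5.1.** *Let $h$ be a partial Boolean function on $n\ge5$ bits. There is a search problem $P_h$ on $2n$ bits with $\mathsf{psR}(P_h)\ge\mathsf R(h)/9$, for which a $\mathsf Q(h)$-query pseudo-deterministic quantum algorithm canonizes an $O(1)$-query randomized algorithm.*

*Proof.* An input is a pair $(z,X)$, where $z$ is in the domain of $h$ and $X\in\{0,1\}^n$. We promise that $|X|\le0.6n$ if $h(z)=0$, and that $|X|\ge0.4n$ if $h(z)=1$. The answer $0$ is valid when $|X|\le2n/3$, and the answer $1$ is valid when $|X|\ge n/3$.

*Upper bounds and canonization.* The quantum algorithm outputs $h(z)$, which is valid by the promise.

The randomized algorithm uses $O(1)$ samples to estimate $|X|/n$ to within $0.01$, with failure probability at most $0.01$. It outputs $0$ if the estimate is below $0.37$, outputs $1$ if it is above $0.63$, and outputs a uniform bit otherwise. When the estimate is accurate, the output is valid and equals $h(z)$ with probability at least $1/2$. So the algorithm outputs $h(z)$ with probability at least $0.49$ and errs with probability at most $0.01$.

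*Lower bound.* Let $f$ be the canonical function of a classical pseudo-deterministic algorithm with $q$ queries. Fix $X^*$ of weight $\lfloor n/2\rfloor$, which satisfies the promise for every $z$. If $f(z,X^*)=h(z)$ for all $z$, then $q\ge\mathsf R(h)$.

Otherwise, suppose first that some $z$ has $h(z)=0$ and $f(z,X^*)=1$. Every $X\le X^*$ satisfies the promise with this $z$. Choose a minimal such $X$ with $f(z,X)=1$. Validity gives $|X|\ge n/3$, and changing any $1$ of $X$ to $0$ changes $f$. On input $(z,X)$, the algorithm must therefore query each of these bits with probability at least $1/3$. Hence $q\ge n/9\ge\mathsf R(h)/9$.

The case $h(z)=1$ and $f(z,X^*)=0$ is symmetric, using a maximal $X\ge X^*$. ∎

*Proof of Theorem 1.3.* For every $\varepsilon>0$ there are partial Boolean functions $h$ on $n$ bits with $\mathsf Q(h)=O_\varepsilon(1)$ and $\mathsf R(h)=\Omega(n^{1-\varepsilon})$ [BS21, SSW23]. Apply Lemma 5.1 to them. ∎

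**Remark 5.2.** Suppose $\mathsf{psQ}(P)=t$ is constant. The canonical output can then be encoded in $O(\log N)$ bits [AGL26, Lemma 3.1]. The acceptance probability of a $t$-query quantum algorithm can be estimated to constant additive error with $O(N^{1-1/(2t)})$ classical queries [BGGS21]. Applying this to each output bit gives $\mathsf{psR}(P)=\tilde O(N^{1-1/(2t)})$. So Theorem 1.3 fails for $\varepsilon=0$.
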